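# Chi-square calibration of semiparametric fMRI tests up to the sharp dimension m = o(n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Yu (2008) gave χ² limits for two semiparametric activation statistics when the response function has a fixed number m of lags. We prove the χ² approximation for the same statistics when m grows with the series length n. For their hypotheses it holds for all m = o(n), and this range is sharp. The noise may be non-Gaussian and have infinite dependence range, and its correlation matrix may be estimated from the same data. The main tool is a frequency-by-frequency bound on the inverse Gram matrix of a random Toeplitz design. It also shows that the least eigenvalue of a sufficiently tall Gaussian Toeplitz Gram matrix decays like exp(−Θ(√log m)), rather than at the polynomial rate expected by Onatski and Kargin.

## 1. Setting and previous results

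We observe
$$y_t=\sum_{j=0}^{m-1}s_{t-j}^\top h_j+d(t/n)+\epsilon_t,\qquad 1\le t\le n,$$
or $y=Sh+d+\epsilon$. The vectors $s_t\in\mathbb R^r$ record $r$ types of stimuli, with $s_t=0$ for $t\le0$. The response $h$ has dimension $p=rm$, and $d$ is an unknown drift. We test $Ah=0$, where $A$ is a deterministic $k\times p$ matrix of rank $k$.

Let $H$ be the local linear smoothing matrix on the points $t/n$, with kernel $K$ and bandwidth $b$. Put $D=I-H$ and $\tilde S=DS$. Given an estimate $\hat R$ of the noise correlation matrix, put $\hat G=\tilde S^\top\hat R^{-1}\tilde S$ and
$$\hat h^{(0)}=\hat G^{-1}\tilde S^\top\hat R^{-1}Dy,\qquad \hat r^{(0)}=Dy-\tilde S\hat h^{(0)},$$
$$\hat h^{(1)}=\hat h^{(0)}-\hat G^{-1}\tilde S^\top\hat R^{-1}H\hat r^{(0)},\qquad \hat r^{(1)}=D\hat r^{(0)}.$$
The statistics $\mathbb K$ and $\mathbb K_{\rm bc}$ of Zhang and Yu [14] are the cases $\iota=0$ and $\iota=1$ of
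$$\mathbb K_\iota=\frac{(A\hat h^{(\iota)})^\top(A\hat G^{-1}A^\top)^{-1}A\hat h^{(\iota)}}{\hat r^{(\iota)\top}\hat R^{-1}\hat r^{(\iota)}/(n-p)}.$$
We set $\mathbb K_\iota=\infty$ when this is undefined.

**Results for this model.** The main results of [14], Theorems 4.1 and 4.2, state that $\mathbb K_\iota\Rightarrow\chi^2_k$ under the null. They assume fixed $m$, a $C^2$ drift, and stationary $g$-dependent noise. Guo and Zhang [5] constructed an estimator meeting the consistency condition on $\hat R^{-1}$ in [14]. Zhang, Guo, Chen and Du [13] obtained a χ² limit under nonstationary noise for a different statistic. These χ² limits have a fixed number of degrees of freedom.

**Growing dimension in related models.** Gupta and Seo [6] test many restrictions in time series regressions, and their conditions for lag regressions include $p^3=o(n)$. Lin and Ding [8] prove a design-based central limit theorem for $m^4=o(n)$. Djehiche, Mazhar and Rojas [4] prove concentration of the Toeplitz Gram matrix, and estimation bounds, for $m\log m=o(n)$.

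Concentration of the Gram matrix cannot cover all $m=o(n)$. For Gaussian entries and $m/n$ tending to any constant in $(0,1]$, Onatski and Kargin [10] show that its normalized least eigenvalue is $o_P(e^{-c(\log m)^{1/3}})$. Their lower bounds are polynomial and apply only to circulant matrices. On the basis of simulations they expect a polynomial rate.

## 2. New results

We write $\|\cdot\|$ for the Euclidean or operator norm, and $\|\cdot\|_F$, $\|\cdot\|_*$ for the Frobenius and nuclear norms. The largest absolute row sum of $V$ is $\|V\|_\infty$, and its largest Euclidean row norm is $\|V\|_{\rm row}$. The orthogonal projection onto its range is $\Pi_V$.

The kernel, the stimulus law, $r$, $g$, $\sigma$ and the constants in the following assumptions are fixed. Everything else may depend on $n$.

**(K)** $K$ is a symmetric, compactly supported Lipschitz density, $b\to0$, and $nb\to\infty$.

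**(S)** The vectors $s_1,\dots,s_n$ are i.i.d. and bounded, with nonsingular covariance.

**(N)** $\epsilon=\Psi\eta$, where $(\eta_i)_{i\in\mathbb Z}$ is centered, $g$-dependent and independent of $S$, with $E\eta_i^4\le C$. The deterministic array $\Psi$ has absolute row and column sums at most $C$. Also $\operatorname{Cov}\epsilon=\sigma^2R$ with $\|R^{-1}\|_\infty\le C$.

**(W)** $\hat R-R=\sum_j\hat c_jB_j$, a finite sum. The symmetric matrices $B_j$ are deterministic or independent of $(S,\epsilon)$, and $\sum_j\|B_j\|_\infty^2\le1$. The coefficients may depend arbitrarily on the data, and
$$\delta:=\Big(\sum_j\hat c_j^2\Big)^{1/2}=o_P(m^{-1/2}).$$

Condition (N) contains the noise class of [14], by Lemma A.2 there. It does not require stationarity. By Baxter's inequality [2], it also contains stationary linear processes with summable coefficients, finite fourth moments and positive spectral density.

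Put $\omega=\|Dd\|_\infty$. Then $\omega\to0$ for any fixed continuous drift, and $\omega=O(b^\alpha)$ for a drift of Hölder smoothness $\alpha\in(0,2]$. Our growth condition is
$$m=o(n),\qquad m\Big(\omega^2+\frac1{nb}\Big)=o(\sqrt k).\tag{G}$$
Define the noncentrality
$$\lambda=\sigma^{-2}(Ah)^\top\{A(\tilde S^\top R^{-1}\tilde S)^{-1}A^\top\}^{-1}Ah,$$
and let $F_{k,\lambda}$ be the distribution function of $\chi^2_k(\lambda)$.

**Theorem 1.** Assume (K), (S), (N), (W) and (G), and let $\iota\in\{0,1\}$. Then $\tilde S$ has full column rank with probability tending to one.

(a) If $\lambda=O_P(\sqrt k)$, then
$$\sup_x|P(\mathbb K_\iota\le x\mid S)-F_{k,\lambda}(x)|\xrightarrow{P}0.$$
In particular, under $Ah=0$, $\ \sup_x|P(\mathbb K_\iota\le x)-P(\chi_k^2\le x)|\to0$.

(b) If $\lambda/\sqrt k\to\infty$ in probability, then $(\mathbb K_\iota-k)/\lambda\to1$ in probability.

For fixed $m$ and continuous drift, (G) is automatic. For a $C^2$ drift and $b\asymp n^{-1/5}$, it holds whenever
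$$m=o\big(\min\{n,\ n^{4/5}\sqrt k\}\big).$$
Thus every contrast is covered for $m=o(n^{4/5})$. The hypotheses singled out in [14], no activation and equality of two responses, have $k\asymp m$. They are covered for **all $m=o(n)$**. This remains true for any smoothness $\alpha\in[1/2,2]$ if $n^{-1/2}\le b\le n^{-1/(4\alpha)}$.

Ordinary residual autocorrelations satisfy (W).

**Theorem 2.** Assume (K), (S), (N) and (G), and let $R_{ij}=\rho_{|i-j|}$ with $\rho_0=1$ and $\sum_j j|\rho_j|\le C$. Put
$$\hat e=(I-\Pi_{\tilde S})Dy,\qquad \hat\rho_j=\sum_{t>j}\hat e_t\hat e_{t-j}\big/\|\hat e\|^2,\qquad \tau=n^{-1/2}+\omega^2+(nb)^{-1}.$$
Let $\hat R_{ij}=\hat\rho_{|i-j|}1\{|i-j|\le q\}$, where $1\le q\le n^{1/3}$. Then (W) holds, for every $h$, if
$$q\tau+\sum_{j>q}|\rho_j|=o(m^{-1/2}).$$

Condition (G) implies $\tau=o(m^{-1/2})$. So for stationary $g$-dependent noise and fixed $q\ge g$, estimating $R$ costs no further restriction on $m$.

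**Theorem 3 (sharpness).** Assume (K) and (S). Let $h=0$, $d=0$, $\epsilon\sim N(0,I)$ and $\hat R=I$. If $k/n\to\gamma>0$ and $p/n\to\gamma'<1$, then for every bandwidth sequence allowed by (K),
$$\liminf_n\ \sup_x|P(\mathbb K_\iota\le x)-P(\chi^2_k\le x)|>0.$$

Hence, for $k\asymp m$, $\limsup p/n<1$ and the drifts and bandwidths above, χ² calibration holds throughout the model class **if and only if $m=o(n)$**. We do not claim that the second part of (G) is necessary.

Theorems 1 and 2 rest on the next result. For $a=(a_0,\dots,a_{m-1})$ with $a_j\in\mathbb C^r$, write $\hat a(x)=(2m)^{-1/2}\sum_ja_je^{-\pi\mathrm ijx/m}$.

**Theorem 4.** Let $(\xi_t)_{t\in\mathbb Z}$ be i.i.d. centered sub-Gaussian vectors in $\mathbb R^r$ with nonsingular covariance. Define the $n\times rm$ matrix $X$ by $(Xh)_t=\sum_{j=0}^{m-1}\xi_{t-j}^\top h_j$.

(a) There are $L_0,m_0,C$, depending only on the law of $\xi_0$, with the following property. If $m\ge m_0$ and $n\ge L_0m$, there are random variables $\Lambda_\nu$, $\nu\in\mathbb Z_{2m}$, satisfying
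$$0\le\Lambda_\nu\le e^{C\sqrt{\log m}},\qquad E\Lambda_\nu^2\le C,$$
such that, with probability at least $1-2m^{-3}$, $X$ has full column rank and
$$a^\top(X^\top X)^{-1}a\le\frac1n\sum_\nu\Lambda_\nu\|\hat a(\nu)\|^2\quad\text{for all }a\in\mathbb R^{rm}.\tag{1}$$
On this event $\lambda_{\min}(X^\top X/n)\ge e^{-C\sqrt{\log m}}$.

(b) If $r=1$, $\xi_t\sim N(0,1)$ and $n/m$ converges in $[1,\infty)$, then for some $c>0$, $\lambda_{\min}(X^\top X/n)\le e^{-c\sqrt{\log m}}$ with probability tending to one.

Theorem 4 closes the gap left in [10], up to constants in the exponent, when $\lim n/m$ is sufficiently large. We do not prove (a) for $n/m$ near 1.

**Why (W) replaces the conditions on $\hat R$ in [14].** That paper assumes $E\|\hat R^{-1}-R^{-1}\|_\infty^2\to0$. It also assumes that conditioning on $\hat R$ preserves the second moments of $\epsilon$ and those of $s$. Read literally, this is insufficient.

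Take $r=m=1$, $h=0$, $d=0$ and $n$ even, and let $x_t=2s_t-1$ and $\epsilon_t$ be independent fair signs. Put $\hat R=I+n^{-1/4}\Delta$, where the only nonzero entries of $\Delta$ are $\Delta_{2i-1,2i}=\Delta_{2i,2i-1}=x_{2i-1}\epsilon_{2i}$. Then $\hat R$ is independent of $s$, and separately of $\epsilon$, so those assumptions hold. But $\hat R^{-1}$ is proportional to $I-n^{-1/4}\Delta$, and $(Dx)^\top\Delta D\epsilon=n/2+o_P(n)$. Hence $\mathbb K_0/\sqrt n\to1/4$ in probability.

Condition (W) does cover any $\hat R$ independent of the pair $(S,\epsilon)$ with $\|\hat R-R\|_\infty=o_P(m^{-1/2})$.

**Credit for methods.** Combining nets with small-ball estimates is standard for least singular values [9]; here it is done separately at each frequency. The role of leverages goes back to Huber [7]. Lemma 8 is a blocked form of the invariance principle of Rotar' [12]. The variance inflation behind Theorem 3 is known for independent observations [1, 3]. The proof of Theorem 4(b) follows the periodogram strategy of [10] with a different window.

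## 3. Proof of Theorem 4

Put $M=2m$. For a finitely supported sequence $u$ and $x\in\mathbb C$, let
$$\mathcal Fu(x)=\sum_ju_je^{-2\pi\mathrm ijx/M},\qquad \hat u=M^{-1/2}\mathcal Fu.$$
On sequences supported in $[0,M)$, the map $u\mapsto(\hat u(\nu))_{\nu\in\mathbb Z_M}$ is unitary. Represent $\mu\in\mathbb Z_M$ in $(-m,m]$ and set $\kappa(\mu)=\frac15(1+|\mu|)^{-2}$. Then $\sum_\mu\kappa(\mu)<1/2$.

For an integer $1\le J\le m$, put $w=\lfloor m/J\rfloor$. Let $\beta$ be the $J$-fold convolution of the uniform law on $\{0,\dots,w-1\}$. It is supported in $[0,m)$ and satisfies $\beta_j\le2J/m$. For real $|x|\le m$,
$$|\mathcal F\beta(x)|=\left|\frac{\sin(\pi wx/M)}{w\sin(\pi x/M)}\right|^J\le\min\{1,(2J/|x|)^J\}.\tag{2}$$
Put $\beta^\nu_j=\beta_je^{2\pi\mathrm ij\nu/M}$.

We use integer scales $N_0\le N\le N_1:=\lceil2\sqrt{\log m}\rceil$. The constants $N_0$, $L_0$ and $m_0$ are taken sufficiently large, in that order. At scale $N$ put
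$$J=103N,\qquad v=\lfloor m/N\rfloor,\qquad L=\lfloor n/(3m)\rfloor.$$
For a $\mathbb C^r$-valued sequence $f$ supported in $[0,M)$, define
$$Y_l(f)=\Big(\sum_j\xi_{3ml-av-j}^\top f_j\Big)_{0\le a<N}\in\mathbb C^N,\qquad1\le l\le L.$$
These $L$ vectors use disjoint sets of the $\xi_t$, so they are independent. Set
$$\mathcal E_{\nu,N}(h)=L^{-1}\sum_l\|Y_l(\beta^\nu*h)\|^2.$$
The entries of $Y_l(\beta^\nu*h)$ are $\sum_j\beta_j^\nu(Xh)_{3ml-av-j}$. Parseval's identity in $\nu$ therefore gives
$$\sum_\nu\mathcal E_{\nu,N}(h)\le L^{-1}NM(2J/m)^2\|Xh\|^2\le CN^3\|Xh\|^2/n.\tag{3}$$

**Lemma 5.** For each $\nu$ and $N$, with probability at least $1-e^{-N^2}$, every $h$ satisfies
$$\|\hat h(\nu)\|\le2e^{102N}\mathcal E_{\nu,N}(h)^{1/2}+\sum_\mu\kappa(\mu)\|\hat h(\nu+\mu)\|.\tag{4}$$

*Proof.* Inequality (4) is trivial unless its left side exceeds its last term. By homogeneity it therefore suffices to prove $\mathcal E_{\nu,N}\ge\frac14e^{-204N}$ on
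$$\mathcal H=\{h:\ \|\hat h(\nu)\|=1,\quad \kappa(\mu)\|\hat h(\nu+\mu)\|\le1\text{ for all }\mu\}.$$

*Step 1: a net whose size does not depend on $m$.* Define $\|f\|_\kappa=\max_\mu\|\hat f(\nu+\mu)\|/\kappa(\mu)$. If $f=\beta^\nu*h$ with $h\in\mathcal H$, then (2) gives
$$\|\hat f(\nu+\mu)\|/\kappa(\mu)\le25(1+|\mu|)^4\min\{1,(2J/|\mu|)^J\}.$$
For $|\mu|\le6J$ this is at most $e^J$. For $|\mu|>6J$ it is at most $25(7J)^43^{-J}\le e^{-J}/2$. Discretize the $2r(12J+1)$ real coordinates with $|\mu|\le6J$. This shows that $\beta^\nu*\mathcal H$ contains an $e^{-J}$-net for $\|\cdot\|_\kappa$ of size at most $e^{CN^2}$. Fourier inversion also gives
$$\max_j\|f_j\|\le e^Jm^{-1/2}.\tag{5}$$

*Step 2: the covariance of $Y_l(f)$.* Fix such an $f$ and a unit vector $c\in\mathbb C^N$. Let $\tilde c$ be the sequence with value $c_a$ at $av$ and zero elsewhere. Put $u=\tilde c*\beta^\nu$. Then
$$c^\top Y_l(f)=\sum_j\xi_{3ml-j}^\top(u*h)_j.$$
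We bound $\|u*h\|$ from below.

The function $\mathcal F\tilde c$ has period $M/v\le4N$ and mean square one. So $|\mathcal F\tilde c(x_0)|\ge1$ at some real $x_0$ with $|x_0-\nu|\le2N$. By the formula in (2),
$$|\mathcal Fu(x_0)|\ge\{1-(\pi/103)^2/6\}^{J}\ge e^{-N}.$$
The sequence $u$ is supported in $[0,2m)$ and has $\ell^1$ norm at most $\sqrt N$. Hence $|\mathcal Fu|\le\sqrt Ne^{8\pi N}\le e^{26N}$ on the complex disc $|x-\nu|\le4N$.

Write $\langle\cdot\rangle$ for the average over the boundary of this disc. The function $\log|\mathcal Fu|-26N$ is subharmonic and nonpositive, and the Poisson kernel at $x_0$ is at least $1/3$. Thus
$$-27N\le\tfrac13\langle\log|\mathcal Fu|-26N\rangle,$$
that is, $\langle\log|\mathcal Fu|\rangle\ge-55N$. Subharmonicity also gives $\langle\log\|\hat h\|\rangle\ge\log\|\hat h(\nu)\|=0$. At some boundary point $x$, therefore,
$$e^{-55N}\le|\mathcal Fu(x)|\,\|\hat h(x)\|=\|\widehat{u*h}(x)\|\le\sqrt{3/2}\;e^{12\pi N}\|u*h\|.$$
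The last inequality uses that $u*h$ is supported in $[0,3m)$. It follows that $\|u*h\|\ge e^{-94N}$, and so
$$E|c^\top Y_l(f)|^2\ge2e^{-200N}.\tag{6}$$

Now view $Y_l(f)$ as a vector in $\mathbb R^{2N}$. Its covariance has at least $N$ eigenvalues that are at least $e^{-200N}$. Otherwise $E(\operatorname{Re}c^\top Y_l(f))^2<e^{-200N}$ on the unit sphere of a real subspace of dimension $N+1$. Such a subspace contains both $c$ and $\mathrm ic$ for some unit $c$, which contradicts (6).

*Step 3: small balls.* Project $Y_l(f)$ onto its top $N$ real eigendirections. A Gaussian vector with the resulting covariance lies in a ball of radius $2e^{-102N}$ with probability at most $(4e^{-2N}/\sqrt{2\pi})^N\le e^{-N^2}$.

We use the Berry–Esseen theorem for convex sets [11, Theorem 1.1]: if independent centered $V_i\in\mathbb R^N$ have covariances summing to $I$, then their sum and a standard Gaussian assign to any measurable convex set probabilities that differ by at most $(42N^{1/4}+16)\sum_iE\|V_i\|^3$.

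Here there are at most $3m$ summands. By (5), the error after standardization is at most
$$e^{CN}m^{-1/2}\le m^{-1/3}\le e^{-N^2/15}.$$
Consequently
$$P(\|Y_l(f)\|\le2e^{-102N})\le e^{-N^2/16}.$$
By independence, the probability that some net point has $\|Y_l(f)\|\le2e^{-102N}$ for at least $L/2$ values of $l$ is at most
$$e^{CN^2}2^Le^{-LN^2/32}\le\tfrac12e^{-N^2}.$$

*Step 4: approximation.* By Fourier inversion, $\|Y_l(f-f')\|\le\|f-f'\|_\kappa U_l$, where
$$U_l=\sum_{a<N}\sum_\mu\kappa(\mu)\Big\|M^{-1/2}\sum_{j=0}^{M-1}\xi_{3ml-av-j}\,e^{2\pi\mathrm ij(\nu+\mu)/M}\Big\|.$$
This variable has sub-Gaussian norm at most $CN$, so $P(U_l>e^N)\le\frac18e^{-N^2}$. By Markov's inequality, outside an event of probability $\frac12e^{-N^2}$, fewer than $L/4$ of the $U_l$ exceed $e^N$.

Outside the exceptional events of Steps 3 and 4, each $f\in\beta^\nu*\mathcal H$ satisfies
$$\|Y_l(f)\|\ge2e^{-102N}-e^{N-J}=e^{-102N}$$
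for at least $L/4$ values of $l$. This proves the lemma. ∎

*Proof of Theorem 4(a).* Let $N_\nu$ be the first scale in $[N_0,N_1]$ at which (4) holds for all $h$. All the $N_\nu$ exist with probability at least $1-Me^{-N_1^2}\ge1-2m^{-3}$.

Put $\Gamma_\nu=2N_\nu^{5/2}e^{102N_\nu}$, or zero if $N_\nu$ does not exist. For $N>N_0$ we have $P(N_\nu=N)\le e^{-(N-1)^2}$. Hence $E\Gamma_\nu^4\le C$, and always $\Gamma_\nu\le e^{C\sqrt{\log m}}$.

Put $\mathcal E_\nu=\sum_NN^{-5}\mathcal E_{\nu,N}(h)$. By (3), $\sum_\nu\mathcal E_\nu\le C\|Xh\|^2/n$. When all the $N_\nu$ exist, the function $x(\nu)=\|\hat h(\nu)\|$ satisfies $x\le\Gamma\sqrt{\mathcal E}+\kappa*x$ on $\mathbb Z_M$. Iterating gives
$$x\le\bar\kappa*(\Gamma\sqrt{\mathcal E}),\qquad \bar\kappa=\sum_{j\ge0}\kappa^{*j}.$$
The kernel $\bar\kappa$ is symmetric and has mass at most 2. In particular, $Xh=0$ forces $h=0$. Parseval's identity and two applications of Cauchy–Schwarz give
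$$|a^\top h|^2\le\Big(\sum_\nu(\bar\kappa*\|\hat a\|)(\nu)\,\Gamma_\nu\sqrt{\mathcal E_\nu}\Big)^2\le\frac{C\|Xh\|^2}{n}\sum_\nu(\bar\kappa*\Gamma^2)(\nu)\|\hat a(\nu)\|^2.$$
Take the supremum over $\|Xh\|=1$ and set $\Lambda=C\bar\kappa*\Gamma^2$. ∎

*Proof of Theorem 4(b).* Embed $X$ in the circulant matrix of order $n'=n+m-1$ generated by $\xi_{2-m},\dots,\xi_n$. Let $I_i$ be the periodogram ordinates of this sequence. Then
$$\|Xh\|^2\le\sum_{i=0}^{n'-1}I_i\,|\mathcal Fh(iM/n')|^2.$$
The $I_i$ with $0<i<n'/2$ are independent standard exponentials. With probability tending to one, $\max_iI_i\le C\log m$.

Take $J=\lfloor c_0\sqrt{\log m}\rfloor$. There are at least $cm/J$ disjoint intervals $[\nu-6J,\nu+6J]$ in $(0,m)$, each containing $O(J)$ of the points $iM/n'$. For small $c_0$, all ordinates in a given interval are at most $e^{-J}$ with probability at least $e^{-CJ^2}\ge m^{-1/2}$. So this happens in some interval with probability tending to one.

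For that interval take $h=\beta^\nu$. Then $\|h\|^2\ge1/m$, and (2) gives
$$\|Xh\|^2\le CJe^{-J}+CJ9^{-J}\log m\le e^{-J/2}.\qquad∎$$

## 4. The smoothed design

From now on take $\sigma=1$. Theorems 1 and 2 are limit statements, so we may pass to subsequences. We assume that $m$ is constant or tends to infinity, and that either $m/(nb)\to0$ or $nb=O(m)$. For constant $m$, the law of large numbers gives (1) with constant $\Lambda_\nu$, with probability tending to one.

**Lemma 6.** Under (K), $\|H\|_\infty+\|H^\top\|_\infty\le C$. There is a deterministic factorization $H=V_1V_2^\top$ such that
$$\|V\|_{\rm row}^2\le C/(nb)\quad\text{for }V\in\{H,H^\top,V_1,V_2\}.$$
In particular, $\|H\|\le C$ and $\|H\|_*+\|H\|_F^2\le C/b$.

*Proof.* With $x_{ij}=(j-i)/(nb)$, the local linear weights have the form
$$H_{ij}=(nb)^{-1}K(x_{ij})(a_i+a_i'x_{ij}).$$
The coefficients $a_i,a_i'$ are uniformly bounded. Indeed, up to $o(1)$, each local $2\times2$ moment matrix dominates one of the two one-sided moment matrices of $K$, and these are positive definite. This gives the bounds for $H$ and $H^\top$.

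The functions $K(x)$ and $xK(x)$ are Lipschitz with compact support, so they have integrable Fourier transforms $k_0,k_1$. By Fourier inversion, $H_{ij}$ is the inner product in $L^2((|k_0|+|k_1|)\,d\theta/(nb))$ of two uniformly bounded functions. One depends only on $i$ and the other only on $j$. Their coordinates in an orthonormal basis of their real span give the rows of $V_1$ and $V_2$. ∎

Put $\xi_t=s_t-Es_1$ for $t\le n$; this is a constant vector for $t\le0$. Let $Z$ have rows $z_t=(\xi_t,\dots,\xi_{t-m+1})$. Since $D$ annihilates constants, $\tilde S=DZ$.

**Lemma 7.** Assume (K), (S) and $m=o(n)$. There are events $\Omega$, depending only on $S$, with $P(\Omega)\to1$, such that:

(a) On $\Omega$, $\lambda_{\min}(Z^\top Z)\ge n^{2/3}$ and $\tilde S$ has full column rank.

(b) For $\Pi\in\{\Pi_Z,\Pi_{\tilde S}\}$ and every deterministic matrix $V$ with $n$ rows,
$$E\big[\|\Pi V\|_F^21_\Omega\big]\le Cm\|V\|_{\rm row}^2.$$

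(c) $\max_t(\Pi_Z)_{tt}=O_P(\sqrt{m/n})$.

*Proof.* Rows $m,\dots,n$ of $Z$ form a matrix $X$ as in Theorem 4. Restrict to the event (1), where $n$ is replaced by the number of rows of $X$. This gives the eigenvalue bound in (a).

*Part (b) for $Z$.* For deterministic $v$, put $a=X^\top v$. Each $\hat a(\nu)$ is a linear form in the independent centered $\xi_t$. By (S), its $L^4$ norm is at most a constant times its $L^2$ norm. Thus (1) and Cauchy–Schwarz give
$$E\big[\|\Pi_Xv\|^21_\Omega\big]\le\frac Cn\sum_\nu E\|\hat a(\nu)\|^2=\frac CnE\|X^\top v\|^2\le\frac{Cm}n\|v\|^2.\tag{7}$$
The range of $Z$ lies in the orthogonal sum of the range of $X$ and the first $m-1$ coordinate directions. Sum (7) over the columns of $V$, and add at most $m\|V\|_{\rm row}^2$ for these coordinates.

*Parts (a) and (b) for $\tilde S$, when $m/(nb)\to0$.* The bound for $Z$ gives $\|H\Pi_Z\|_F^2=O_P(m/(nb))=o_P(1)$. Restrict further to $\|H\Pi_Z\|\le1/2$. Then $\|Dx\|\ge\|x\|/2$ on the range of $Z$. So $\tilde S$ has full rank, and
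$$\|\Pi_{\tilde S}v\|=\sup_{0\ne x\in\operatorname{ran}Z}\frac{|v^\top Dx|}{\|Dx\|}\le2\|\Pi_ZD^\top v\|.$$
Since $\|D^\top V\|_{\rm row}\le C\|V\|_{\rm row}$, part (b) follows.

*Parts (a) and (b) for $\tilde S$, when $nb=O(m)$.* Away from the boundary, $D$ is convolution with a filter $\phi$ supported in $[-u,u]$, where $u=O(nb)$ is an integer. The filter is nonzero, since $\phi_0=1-O(1/(nb))$. For $m+u\le t\le n-u$,
$$(\tilde Sh)_t=\sum_{j=-u}^{m-1+u}\xi_{t-j}^\top(\phi*h)_j.$$
These rows equal $X'(\phi*h)$, where $X'$ is a matrix as in Theorem 4 with $m+2u=O(m)$ lags. Restrict further to the event (1) for $X'$.

The map $h\mapsto\phi*h$ is injective, so $\tilde S$ has full rank. Its range lies in the orthogonal sum of the range of $X'$ and $O(m)$ coordinate directions. Apply (7) to $X'$ and argue as for $Z$.

*Part (c).* Put $a_\nu^*=\max_t\|\hat z_t(\nu)\|$. The constant entries of $z_t$ contribute a geometric sum of norm at most $C\sqrt m/(1+|\nu|)$. Up to a phase, the random entries contribute $M^{-1/2}\sum_{i\in I}\xi_ie^{2\pi\mathrm ii\nu/M}$, where $I\subset[1,n]$ is an interval of length at most $m$.

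Each such interval lies in one of $O(n/m)$ fixed windows of length $2m$. Doob's $L^4$ inequality in each window gives
$$\|a_\nu^*\|_{L^4}^2\le C\sqrt{n/m}+Cm(1+|\nu|)^{-2}.$$
Since $(\Pi_Z)_{tt}\le z_t^\top(X^\top X)^{-1}z_t$, inequality (1) gives
$$E\big[\max_t(\Pi_Z)_{tt}1_\Omega\big]\le\frac Cn\sum_\nu\|a^*_\nu\|_{L^4}^2\le C\sqrt{m/n}.\qquad∎$$

We also need a perturbation bound. Suppose orthogonal projections $P_1,P_2$ have equal rank and $\operatorname{ran}P_1=(I-T)\operatorname{ran}P_2$. Then, in the Frobenius or nuclear norm,
$$\|P_1-P_2\|_\bullet\le2\|TP_2\|_\bullet.\tag{8}$$
Indeed, $P_2-P_1=(I-P_1)P_2-P_1(I-P_2)$. The two terms have the same singular values, the sines of the principal angles, and $(I-P_1)P_2=(I-P_1)TP_2$.

## 5. Quadratic forms in the noise

Under (N), the fourth cumulants of $\eta$ are bounded and vanish unless all four indices lie within distance $3g$. Also $\|\operatorname{Cov}\eta\|\le C$. Expanding the variance in cumulants gives
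$$\operatorname{Var}(\eta^\top B\eta)\le C\|B\|_F^2.\tag{9}$$
Taking $B=aa^\top$ gives $E(a^\top\eta)^4\le C\|a\|^4$.

**Lemma 8.** Let $\zeta$ be centered Gaussian with the covariance of $\eta$. Let $B\succeq0$ and $v$ be deterministic with summable entries. Suppose
$$\|B\|_F+\|v\|\le C,\qquad \sum_iB_{ii}^2\to0,\qquad\max_i|v_i|\to0.$$
Then
$$E\varphi(\eta^\top B\eta+v^\top\eta)-E\varphi(\zeta^\top B\zeta+v^\top\zeta)\to0,$$
uniformly over $\varphi$ whose first three derivatives are bounded by one.

*Proof.* The two polynomials have equal means, so we may center them. By (9), we may also truncate to finitely many indices. Put $\theta_i=v_i^2+\sum_jB_{ij}^2$. Then $\sum_i\theta_i\le C$. Also $\max_i\theta_i\to0$, because $\sum_jB_{ij}^2\le\|B\|B_{ii}$.

Fix $\ell>g$. By averaging, there are $g$ consecutive residue classes modulo $\ell$ that carry at most $Cg/\ell$ of the mass of $\theta$. Delete these indices. The remaining indices form independent blocks. Delete also the quadratic terms inside each block. Their squared Frobenius norm is at most
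$$\sum_{|i-j|<\ell}B_{ii}B_{jj}\le2\ell\sum_iB_{ii}^2\to0.$$
By (9), the deletions change each centered polynomial by $O(\ell^{-1/2})+o(1)$ in $L^2$.

What remains is affine in each block. Take $\zeta$ independent of $\eta$, and replace the blocks of $\eta$ by those of $\zeta$ one at a time. The Taylor terms of order at most two have equal expectations. The coefficient of the $i$th variable is independent of its block and has fourth moment at most $C_\ell\theta_i^2$. The third-order remainders therefore sum to at most $C_\ell\sum_i\theta_i^{3/2}\to0$. Finally let $\ell\to\infty$. ∎

## 6. Proof of Theorem 1

Work on $\Omega$. Put
$$W=R^{-1},\qquad z=W^{1/2}\epsilon,\qquad F=W^{1/2}HW^{-1/2},$$
$$u=W^{1/2}Dd,\qquad e=W^{1/2}D(d+\epsilon)=(I-F)z+u.$$
The operator norms of $W$, $W^{-1}$, $F$ and $\Psi$ are bounded. We have $Ezz^\top=I$, and (9) holds with $z$ in place of $\eta$.

Let $P$ and $P_0$ be the orthogonal projections onto $W^{1/2}\tilde S\,\mathbb R^p$ and $W^{1/2}\tilde S\ker A$. Then $Q=P-P_0$ is a projection of rank $k$. With $G=\tilde S^\top W\tilde S$, its range is that of $W^{1/2}\tilde SG^{-1}A^\top$. Hence
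$$\|QW^{1/2}\tilde Sx\|^2=(Ax)^\top(AG^{-1}A^\top)^{-1}Ax.\tag{10}$$
Put $\mu=QW^{1/2}\tilde Sh$, so that $\|\mu\|^2=\lambda$.

The variational formula for a projection gives $\|Px\|\le C\|\Pi_{\tilde S}W^{1/2}x\|$. Since $\|W\|_\infty\le C$, Lemma 7 yields
$$E\big[\|PW^{\pm1/2}V\|_F^21_\Omega\big]\le Cm\|V\|_{\rm row}^2.\tag{11}$$
Lemma 6 gives $|\operatorname{tr}QF|\le\|QW^{1/2}V_1\|_F\|QW^{-1/2}V_2\|_F$. Apply (11) to $H$, $H^\top$, $V_1$, $V_2$, $Dd$ and $HDd$, and use (G). We obtain
$$\|QF\|_F^2+\|FQ\|_F^2+|\operatorname{tr}QF|+\|Pu\|^2+\|PFu\|^2=o_P(\sqrt k).\tag{12}$$

**Step 1: removing the estimated weights.** For a deterministic $n\times n$ matrix $T$,
$$E\big[\|PW^{-1/2}TD(d+\epsilon)\|^21_\Omega\big]\le Cm(\|T\|_\infty^2+\|T\|^2).\tag{13}$$
For the drift this follows from (11) and $\omega\to0$. For the noise, condition on $S$ and use $\operatorname{rank}P=p$. In particular, $\|Pe\|+\|PFe\|=O_P(\sqrt m)$.

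Write $\hat R^{-1}=W^{1/2}(I+\Delta)W^{1/2}$. When $\delta$ is small, $\|\Delta\|\le C\delta$ and
$$\hat R^{-1}-W=\sum_{l\ge1}(-1)^l\sum_{j_1,\dots,j_l}\hat c_{j_1}\cdots\hat c_{j_l}\,WB_{j_1}W\cdots B_{j_l}W.$$
For $a\in\{0,1\}$, put
$$\Xi_l^2=\sum_{j_1,\dots,j_l}\|PW^{-1/2}\,WB_{j_1}W\cdots B_{j_l}W\,H^aD(d+\epsilon)\|^2.$$
Condition on the $B_j$ and apply (13). This gives $E[\Xi_l^21_\Omega]\le C_1^{2l}m$ for a constant $C_1$. When $2C_1\delta\le1$, Cauchy–Schwarz gives
$$\|P\Delta F^ae\|\le\sum_l\delta^l\Xi_l\le2C_1\delta\sum_l(2C_1)^{-l}\Xi_l=\delta\,O_P(\sqrt m)=o_P(1).\tag{14}$$
No independence of the $\hat c_j$ from the data was used.

Let the columns of $U$ be an orthonormal basis of $\operatorname{ran}P$, and put $\hat P=U(I+U^\top\Delta U)^{-1}U^\top(I+\Delta)$. The definitions of the estimators read
$$W^{1/2}\tilde S(\hat h^{(\iota)}-h)=\hat Pe-\iota\hat PF(e-\hat Pe),\qquad W^{1/2}\hat r^{(\iota)}=(I-\iota F)(e-\hat Pe).$$
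Moreover,
$$\hat P-P=U(I+U^\top\Delta U)^{-1}U^\top\Delta(I-P).$$
Thus $\|\hat P-P\|\le C\delta$ and $\|(\hat P-P)x\|\le2\|P\Delta x\|+C\delta\|Px\|$.

By (14), the vectors $(\hat P-P)e$, $(\hat P-P)Fe$ and $(\hat P-P)FPe$ all have norm $o_P(1)$. Also $(1-C\delta)G\preceq\hat G\preceq(1+C\delta)G$. With (10), this gives
$$\mathbb K_\iota=(1+O(\delta))\,\frac{\big(\|\mu+Q\{I-\iota F(I-P)\}e\|+o_P(1)\big)^2}{\big(\|(I-\iota F)(I-P)e\|+o_P(1)\big)^2/(n-p)}.\tag{15}$$

**Step 2: the numerator.** Put $C_\iota=I+\iota(I-P)(I-F)$. Then
$$Q\{I-\iota F(I-P)\}e=Qz+\varrho,\qquad \varrho=a_0-QFC_\iota z,$$
where $a_0=Q\{I-\iota F(I-P)\}u$ is a function of $S$. By (12), $\|a_0\|^2$ and $\|\varrho\|^2$ are $o_P(\sqrt k)$.

The cross term needs a separate bound. Since $(I-P)Q=0$,
$$E(z^\top QFC_\iota z\mid S)=\operatorname{tr}(QFC_\iota Q)=\operatorname{tr}QF-\iota\operatorname{tr}\{QF(I-P)FQ\}=o_P(\sqrt k).$$
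The conditional variance of $z^\top QFC_\iota z$ is at most $C\|QF\|_F^2$. The variable $z^\top Qa_0$ is conditionally centered with variance at most $\|a_0\|^2$. Thus $z^\top Q\varrho=o_P(\sqrt k)$.

Finally, $|\mu^\top\varrho|=\sqrt\lambda\,o_P(k^{1/4})$. Therefore
$$\|\mu+Qz+\varrho\|^2=\|\mu+Qz\|^2+o_P(\sqrt k+\lambda).$$

**Step 3: the denominator.** The matrix $T=(I-\iota F)(I-P)(I-F)$ has bounded operator norm. It differs from $I-P$ by $O(1/b)$ in nuclear norm. By (9),
$$\|Tz\|^2=n-p+O(1/b)+O_P(\sqrt n).$$
The drift adds $O(n\omega^2)$ and a cross term $O_P(\sqrt n\,\omega)$. So the denominator in (15) is $1+O_P(\tau)=1+o_P(m^{-1/2})$.

Also by (9), $\|\mu+Qz\|^2=k+\lambda+O_P(\sqrt{k+\lambda})$. Since $k\le rm$, Steps 1–3 give
$$\mathbb K_\iota=\|\mu+Qz\|^2+o_P(\sqrt k+\lambda).\tag{16}$$
This proves (b).

**Step 4: the limit law.** Define $P',P_0',Q'$ as above, with $Z$ in place of $\tilde S$. The ranges of $P$ and $P_0$ are the images of those of $P'$ and $P_0'$ under $I-F$, and the ranks agree. By (8) and Lemma 7(b),
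$$\|Q-Q'\|_F^2\le16\|FP'\|_F^2\le C\|\Pi_ZH^\top\|_F^2=o_P(\sqrt k).$$

Let $w_i$ be the $i$th column of $W^{1/2}\Psi$. The columns of $W\Psi$ have bounded $\ell^1$ norms. So Lemma 7(c) gives
$$\max_i\|Q'w_i\|\le C\max_i\|\Pi_ZW^{1/2}w_i\|\le C\max_t(\Pi_Z)_{tt}^{1/2}=o_P(1).$$
We have $\|w_i\|\le C$, and $\sum_i\|Tw_i\|^2\le C\|T\|_F^2$ for every $T$. Hence
$$\sum_i\|Qw_i\|^4\le Ck\max_i\|Q'w_i\|^2+C\|Q-Q'\|_F^2=o_P(k).\tag{17}$$

Now write $k^{-1/2}(\|\mu+Qz\|^2-\lambda)=\eta^\top B\eta+v^\top\eta$, where
$$B_{ij}=k^{-1/2}w_i^\top Qw_j,\qquad v_i=2k^{-1/2}\mu^\top Qw_i.$$
Then $B\succeq0$, $\|B\|_F\le C$, and $\sum_iB_{ii}^2=o_P(1)$ by (17). Moreover,
$$\|v\|^2\le C\lambda/k,\qquad v_i^2\le4(\lambda/\sqrt k)B_{ii}.$$
If $\lambda=O_P(\sqrt k)$, Lemma 8 therefore applies conditionally on $S$, on events of probability arbitrarily close to one. Replacing $\eta$ by $\zeta$ makes $z$ standard Gaussian. Then $\|\mu+Qz\|^2$ has exactly the law $\chi^2_k(\lambda)$.

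Any sequence of laws of $(\chi_k^2(\lambda)-k)/\sqrt k$ with $\lambda\le C\sqrt k$ has a subsequence converging to a continuous law. The limit is an affine image of a noncentral χ² if $k$ stays bounded, and normal if $k\to\infty$. By Pólya's theorem, the smooth comparison and the error in (16) give uniform closeness of the distribution functions. This proves (a). ∎

## 7. Proofs of Theorems 2 and 3

*Proof of Theorem 2.* Work on $\Omega$ and write $\Pi=\Pi_Z$. For $j\in\mathbb Z$, let $(T_jx)_t=x_{t-j}$, with zero entries outside $[1,n]$. Thus $R=\sum_i\rho_{|i|}T_i$.

Shifting time almost preserves the range of $Z$. Let $C_j$ be the $p\times p$ matrix for which the lag-$l$ columns of $ZC_j$ are the lag-$(l+j)$ columns of $Z$, or zero if $l+j\notin[0,m)$. For $j\ne0$ it has trace zero.

The matrix $T_jZ-ZC_j$ has bounded entries, supported on at most $r|j|$ columns and $|j|$ rows. It therefore has rank $O(|j|)$ and nuclear norm $O(|j|\sqrt n)$. Lemma 7(a) gives $\|(Z^\top Z)^{-1}Z^\top\|\le n^{-1/3}$. So for $j\ne0$,
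$$|\operatorname{tr}\Pi T_j|=|\operatorname{tr}\{(Z^\top Z)^{-1}Z^\top(T_jZ-ZC_j)\}|\le C|j|n^{1/6}.$$
Both $(I-\Pi)T_j\Pi$ and $T_jT_i-T_{i+j}$ have bounded norm and rank $O(|j|)$. Hence
$$\operatorname{tr}\{(I-\Pi)T_j(I-\Pi)T_i\}=(n-p)1\{i=-j\}+O((|i|+|j|)n^{1/6}).$$
Sum against $\rho_{|i|}$. Uniformly in $0\le j\le n^{1/3}$,
$$\operatorname{tr}\{(I-\Pi)T_j(I-\Pi)R\}=(n-p)\rho_j+O(\sqrt n).$$

Now $\hat e=(I-\Pi_{\tilde S})D(d+\epsilon)$. By (8) and Lemma 6, $(I-\Pi_{\tilde S})D$ differs from $I-\Pi$ by $O(1/b)$ in nuclear norm. Conditionally on $S$, the variable $\hat e^\top T_j\hat e$ therefore has mean
$$(n-p)\rho_j+O(\sqrt n+1/b+n\omega^2).$$
By (9), its conditional variance is $O(n)$. It follows that
$$E\Big[\Big(\frac{\hat e^\top T_j\hat e}{n-p}-\rho_j\Big)^21_\Omega\Big]\le C\tau^2,\qquad0\le j\le q.$$
Dividing by the estimate at $j=0$ gives $\sum_{j\le q}(\hat\rho_j-\rho_j)^2=O_P(q\tau^2)$.

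In (W), take $B_j=(T_j+T_{-j})/\sqrt{8q}$ for $1\le j\le q$. If the part of $R$ beyond lag $q$ is nonzero, let $B_0$ be that part, scaled so that $\|B_0\|_\infty^2=1/2$. Then
$$\delta=O_P\Big(q\tau+\sum_{j>q}|\rho_j|\Big)=o_P(m^{-1/2}).\qquad∎$$

*Proof of Theorem 3.* Condition on any $S$ for which $\tilde S$ has full rank. The algebraic identities of Section 6 hold with $W=I$, $F=H$ and $\hat P=P$. They give
$$\mathbb K_\iota=(n-p)\frac{\epsilon^\top B_1\epsilon}{\epsilon^\top B_2\epsilon},\qquad\|B_1-Q\|_F+\|B_2-(I-P)\|_F\le C\|H\|_F=o(\sqrt n).$$
Thus $\operatorname{tr}B_1=k+o(n)$ and $\operatorname{tr}B_2=n-p+o(n)$.

After centering, the two quadratic forms differ by $o_P(\sqrt n)$ from independent centered $\chi^2_k$ and $\chi^2_{n-p}$ variables. By the delta method, uniformly in such $S$,
$$\frac{\mathbb K_\iota-(n-p)\operatorname{tr}B_1/\operatorname{tr}B_2}{\sqrt{2k}}\Rightarrow N(0,\varsigma^2),\qquad\varsigma^2=1+\frac\gamma{1-\gamma'}>1.$$
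Among intervals of a given length, a centered normal law gives the most mass to the centered one. When $\tilde S$ is rank deficient, $\mathbb K_\iota=\infty$. Averaging over $S$ therefore gives
$$\limsup P(|\mathbb K_\iota-k|\le\sqrt{2k})\le P(|N(0,\varsigma^2)|\le1)<P(|N(0,1)|\le1).$$
The last probability is the limit of $P(|\chi^2_k-k|\le\sqrt{2k})$. ∎

## References

1. S. Anatolyev, Inference in regression models with many regressors, *J. Econometrics* 170 (2012).
2. G. Baxter, A norm inequality for a "finite-section" Wiener–Hopf equation, *Illinois J. Math.* 7 (1963).
3. G. Calhoun, Hypothesis testing in linear regression when k/n is large, *J. Econometrics* 165 (2011).
4. B. Djehiche, O. Mazhar and C. R. Rojas, Finite impulse response models: a non-asymptotic analysis of the least squares estimator, arXiv:1911.12794.
5. X. Guo and C. Zhang, Estimation of the error autocorrelation matrix in semiparametric model for fMRI data, *Statist. Sinica* 25 (2015), 475–498.
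6. A. Gupta and M. H. Seo, Robust inference on infinite and growing dimensional time series regression, arXiv:1911.08637.
7. P. J. Huber, Robust regression: asymptotics, conjectures and Monte Carlo, *Ann. Statist.* 1 (1973).
8. Z. Lin and P. Ding, Unifying regression-based and design-based causal inference in time-series experiments, arXiv:2510.22864.
9. A. E. Litvak, A. Pajor, M. Rudelson and N. Tomczak-Jaegermann, Smallest singular value of random matrices and geometry of random polytopes, *Adv. Math.* 195 (2005).
10. A. Onatski and V. Kargin, The smallest singular value of large random rectangular Toeplitz and circulant matrices, arXiv:2412.17091.
11. M. Raič, A multivariate Berry–Esseen theorem with explicit constants, *Bernoulli* 25 (2019); arXiv:1802.06475.
12. V. I. Rotar', Limit theorems for polylinear forms, *J. Multivariate Anal.* 9 (1979).
13. C. Zhang, X. Guo, M. Chen and X. Du, Semi-parametric inference for large-scale data with temporally dependent noise, *Electron. J. Statist.* 17 (2023), 2962–3007.
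14. C. Zhang and T. Yu, Semiparametric detection of significant activation for brain fMRI, *Ann. Statist.* 36 (2008), 1693–1725.
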